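\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Pb}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cN}{\mathcal N_N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\begin{center}
{\bf\Large An optimal strong approximation for vicious walkers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent{\bf Abstract.}
We study $N$ simple random walks conditioned not to meet during $n$ steps. For fixed $N$, Katori and Tanemura proved that their diffusion scaling limit is a system of nonintersecting Brownian motions. We determine, for all $N$ and $n$, the order of the smallest error with which the two systems can be coupled uniformly in time and over all walkers. For closely packed starting points it is $N+\log n$. This gives the exact rate in the functional central limit theorem, and shows that the theorem holds in the uniform norm if and only if $N=o(\sqrt n)$. A coupling with Dyson's Brownian motion on the infinite time interval follows.
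\end{small}

\section{Introduction}

Vicious walkers \cite{Fi} are $N$ simple symmetric random walks conditioned not to meet up to time $n$. Katori and Tanemura \cite[Theorem 2.2]{KT} proved that, when $N$ and the starting point are fixed, the rescaled walkers converge weakly to $N$ Brownian motions started at the origin and conditioned not to collide in a finite time interval. In this paper we find how fast the convergence is and how many walkers it allows. For closely packed starting points, the best coupling of the unscaled systems has uniform error of order
$$N+\log n,$$
with constants independent of $N$ and $n$. For $N=1$ this is the rate of Koml\'os, Major and Tusn\'ady \cite{KMT}.

For fixed $N$, the limit theorem has been extended to general steps and to other cones \cite{EK,DW,DuW,DFZ}, without a rate on path space. A Berry--Esseen bound is known for the endpoint of one walk conditioned to stay positive \cite{DTW}. For growing $N$, the closest works compare walks having general steps with Brownian motions by conditioning a coupling of the free paths. Baik and Suidan \cite{BS} need $n$ to be superexponential in $N$. Denisov, FitzGerald and Wachtel \cite{DFW} treat the infinite time interval, and allow $N\le n^a$ with $a<3/50$ for the edge limit and $a<1/16$ for linear statistics. The extreme path on the infinite interval is also a last passage time (see \cite{OY}), and the argument of Bodineau and Martin \cite{BM} approximates it with error $O(N\log n)$. Exact formulas give local limits for simple walks in much wider ranges \cite{DNV}, but do not give a coupling of the whole systems.

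Our proof does not couple the free paths, and so avoids paying a logarithm for each walker. We run both systems backwards in time, in blocks so short that only a bounded number of walkers can meet one another. We show that the two block transitions are almost intertwined by a Dyson kernel of small variance. The construction of Diaconis and Fill \cite{DF} then couples them in such a way that rounding errors do not accumulate. The blocks are filled in by the dyadic scheme of \cite{KMT}, and early times are handled by eigenvalue rigidity \cite{EYY}.

\section{Statement of Results}
\subsection{Finite time interval}

Let $W=\{x\in\R^N:x_1<\dots<x_N\}$ and $h_N(x)=\prod_{i<j}(x_j-x_i)$. We put
$$\|x\|=\max_i|x_i|,\qquad \|w\|_u=\sup_{0\le t\le u}\|w(t)\|,\qquad [Z]_p=(\E|Z|^p)^{1/p}.$$
Let $z\in W$ have integer coordinates of equal parity. We denote by $S^z$ the vicious walkers up to time $n$ started from $z$, interpolated linearly. The closely packed starting point is $z^0_i=2i-N-1$.

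Let $\cN(t,x)$ be the probability that a Brownian motion started from $x$ stays in $W$ up to time $t$. For $x\in W$ let $X^x$ be this motion conditioned to stay in $W$ up to time $n$. The limit process of \cite{KT} is $X=X^0$. The density of $X(t)$ is proportional to
\begin{equation}\label{dens}
e^{-|y|^2/2t}\,h_N(y)\,\cN(n-t,y),
\end{equation}
and each $X^x$ solves
\begin{equation}\label{sde}
dX^x_i=dB_i+\partial_i\log\cN(n-t,X^x)\,dt .
\end{equation}

\begin{thm}\label{main}
There are constants $c>0$ and $C_p$, $p\ge1$, such that the following holds for all $N\ge1$, $n\ge2$ and $z$.

\noindent{\rm(i)} For each $p$ there is a coupling of $S^z$ and $X$ with
$$\big[\|S^z-X\|_u\big]_p\le C_p(\|z\|+\log u)\qquad\text{for all }2\le u\le n .$$
{\rm(ii)} Every coupling satisfies $\E\|S^z-X\|_n\ge c(\|z\|+\log n)$.
\end{thm}

Since $\|z^0\|=N-1$, the optimal error for the packed system has order $N+\log n$. It cannot be reduced by starting the Brownian motions elsewhere.

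\begin{thm}\label{lower}
There is $c>0$ such that, for $n\ge\max(N,2)$ and any $x\in W\cup\{0\}$, every coupling satisfies $\E\|S^{z^0}-X^x\|_n\ge c(N+\log n)$.
\end{thm}

By Brownian scaling, Theorem \ref{main} can be stated as follows.

\begin{cor}\label{fclt}
Fix $T>0$ and $p\ge1$, let $n=L^2T$, and let $N$ and $z$ depend on $L$. Consider the law of $(L^{-1}S^z(L^2t))_{t\le T}$ and that of the nonintersecting Brownian motions on $[0,T]$ started at the origin. Their $p$-Wasserstein distance for the norm $\|\cdot\|_T$ has exact order $(\|z\|+\log L)/L$ as $L\to\infty$. For $z=z^0$ it tends to zero if and only if $N=o(L)$.
\end{cor}

\subsection{Infinite time interval}

Let $S^{z,\infty}$ be the chain started from $z$ with transition probabilities $2^{-N}h_N(y)/h_N(x)$, $y-x\in\{\pm1\}^N$. Let $Y$ be Dyson's Brownian motion started at the origin.

\begin{cor}\label{inf}
For every $N$, $z$ and $p\ge 1$ there is a coupling with
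$[\|S^{z,\infty}-Y\|_u]_p\le C_p(\|z\|+\log u)$ for all $u\ge2$.
\end{cor}

\subsection{Remarks}

\noindent(i) For $z=z^0$ the error is below the bulk spacing $\sqrt{n/N}$ when $N=o(n^{1/3})$, and below the edge scale $\sqrt n\,N^{-1/6}$ when $N=o(n^{3/7})$.

\smallskip\noindent(ii) We use the Karlin--McGregor determinants in an essential way. General steps, and the walkers with a wall considered in \cite{KT}, are not treated.

\section{Proof of Theorems}

Constants $C,c$ may depend on $p$ and on auxiliary exponents, but never on $N$, $n$ or $t$. We write $S=S^{z^0}$ and $\gap(x)=\min_i(x_{i+1}-x_i)$.

\subsection{Preliminaries}

A \emph{discrete bridge} is a uniformly chosen family of $N$ nonintersecting walk paths with given ends. A \emph{Brownian bridge} is a family of $N$ Brownian paths with given ends, conditioned not to meet. A single unconditioned path with given ends is a \emph{free bridge}. Given their values at finitely many integer times, $S$ and $X$ consist of independent bridges between these times.

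Let $g_v$ be the centred Gaussian density of variance $v$, and put
$$b_m(u)=2^{-m}\binom m{(m+u)/2},\quad M_t=t+N-1,\quad \cZ_t=\{x\in W\cap(M_t+2\Z)^N:\|x\|\le M_t\}.$$
The ratio $b_t(u-z_j^0)/b_{M_t}(u)$ is a polynomial in $u$ of degree less than $N$. By the Karlin--McGregor formula, the number of nonintersecting families leading from $z^0$ to $x\in\cZ_t$ in $t$ steps is therefore proportional to
\begin{equation}\label{count}
h_N(x)\prod_ib_{M_t}(x_i).
\end{equation}
Define the Dyson kernel
$$\sD_v(x,y)=\frac{h_N(y)}{h_N(x)}\det[g_v(y_i-x_j)].$$
It is the law of $\spec(\diag x+\sqrt v\,G)$, where $G$ is a GUE matrix with $\E|G_{ij}|^2=1$ and $\spec$ denotes the ordered spectrum (see \cite{AGZ}).

Let $t'=t-m$ and $\lambda=t'/t$. By (\ref{count}) and (\ref{dens}), the backward transitions of $S$ and $X$ from time $t$ to time $t'$ are, respectively,
\begin{equation}\label{kern}
\sP(x,y)\propto h_N(y)\det[\phi(x_j,y_i)],\qquad \sQ(x,\cdot)=\sD_{\lambda m}(\lambda x,\cdot),
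\end{equation}
where
$$\phi(\xi,\eta)=b_m(\xi-\eta)\,b_{M_{t'}}(\eta)/b_{M_t}(\xi)$$
is a hypergeometric law in $\eta$.

It follows that $X(t)=\spec H(t)$, as in \cite{KT2}. Here $H(n)$ is real symmetric with density proportional to $\exp(-\operatorname{Tr}H^2/2n)$, and $H(t)-(t/n)H(n)$ is an independent Hermitian Gaussian bridge from $0$ to $0$. The off-diagonal entries of $H(t)$ have variance
$$v_t=t(2n-t)/2n,$$
and their real parts have variance $t/2$ and are independent of the imaginary parts. We use the standard bound
\begin{equation}\label{norm}
\Pb(\|X(t)\|\ge r)\le Ce^{-cr^2/t},\qquad r\ge C\sqrt{Nt},
\end{equation}
which also holds for the GOE and GUE of variance at most $2t$.

Two laws are \emph{$r$-close} if they can be coupled within uniform distance $r$ almost surely. The next three lemmas are proved in Section 4. The first is a version of the monotone coupling of Corwin and Hammond \cite{CH}.

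\begin{lem}\label{mono}
Two discrete bridges on the same time interval are $r$-close if their corresponding ends have equal parity and are at distance at most $r$. The same holds when the right ends are free, and, without the parity condition, in the Brownian case.
\end{lem}

Call $f$ \emph{admissible with variance $v$} if it vanishes off $W$, and on $W$ is a product of factors
$$h_N(x),\qquad \prod_ig_w(x_i),\qquad \det[g_w(x_i-a_j)]\quad(a\in W),$$
in which the reciprocals of the variances $w$ add up to $1/v>0$. Let $\mu_f$ be the law with density proportional to $f$. Let $\mu_f^{\Z}$ be the law with weights proportional to $f$ on $E^N$, where $E$ is a given coset of $2\Z$. We write $e^\rho\mu$ for the normalized tilted law, and call $\rho$ \emph{$\kappa$-Lipschitz} if $|\rho(x)-\rho(y)|\le\kappa\sum_i|x_i-y_i|$.

\begin{lem}\label{prox}
Let $f$ be admissible with variance $v$, and let $\rho$ be $\kappa$-Lipschitz.

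\noindent{\rm(i)} $\mu_f^{\Z}$ is $2N$-close to $\mu_f$.

\noindent{\rm(ii)} $e^\rho\mu_f$ is $\kappa v$-close to $\mu_f$, and $e^\rho\mu_f^{\Z}$ is $(\kappa v+2)$-close to $\mu_f^{\Z}$.
\end{lem}

\begin{lem}\label{gaps}
{\rm(i)} For $0<t\le n$, $\ \Pb(X_{i+k}(t)-X_i(t)\le s)\le C(k)\,(s\sqrt{N/t})^k$.

\noindent{\rm(ii)} For $x\in W$ and $R\ge2N$, $\ \sD_v(x,\{\gap\le s\})\le CN(NRs/\sqrt v)^3+e^{-R^2/8}$.
\end{lem}

\subsection{The endpoint and the early times}

\begin{lem}\label{one}
Let $1\le t\le n$ and $A>0$, and consider one of the cases
$$\text{\rm(a)}\ \ t=n,\ \beta=1,\ v=n,\ w=b_{M_n};\qquad\text{\rm(b)}\ \ \beta=2,\ v=v_t,\ w=b_{M_t}b_{M_{2n-t}}.$$
The law on $\cZ_t$ proportional to $h_N^\beta\prod w(x_i)$ and the law on $W$ proportional to $h_N^\beta\prod g_v(y_i)$ have a coupling with $\Pb(\|x-y\|>CN)\le C(N+t)^{-A}$. In case {\rm(a)} these are the laws of $S(n)$ and $X(n)$.
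\end{lem}

\begin{proof}
Take $r=C\sqrt{t(N+\log t)}$ so that the bound (\ref{norm}) is $O((N+t)^{-A})$. If $t=O(N)$, then $r$ and $\|x\|$ are $O(N)$, and any coupling works. So we may suppose that $N/r$ and $r/t$ are small.

Let $1/v'$ be the sum of $1/(M+1)$ over the factors $b_M$ of $w$. Then $v\le v'\le v(1+N/t)$. Replacing $v$ by $v'$ is a dilation, which moves $y$ by at most $N$ when $\|y\|\le r$. The function $\psi=\log(w/g_{v'})$ is even, and on the lattice
$$\psi(u+2)-\psi(u)=-2\sum_M\Big(\artanh\frac{u+1}{M+1}-\frac{u+1}{M+1}\Big).$$
Hence $\psi$ decreases in $|u|$, and is $\kappa$-Lipschitz on $[-2r,2r]$ with $\kappa=C(r/t)^3$. Note that $\kappa v'\le\min(CN,r/2)$.

Let $\bar\psi$ equal $\psi$ at the lattice points of $[-2r,2r]$ and be continued by constants outside. Put $\rho(x)=\sum_i\bar\psi(x_i)$ and $f=h_N^\beta\prod g_{v'}$. By Lemma \ref{prox}, $e^\rho\mu_f^{\Z}$ is $(2N+\kappa v'+2)$-close to $\mu_f$. It thus gives mass $1-O((N+t)^{-A})$ to $[-2r,2r]^N$. The weight $h_N^\beta\prod w$ equals $e^\rho f$ on this cube and is at most $e^\rho f$ elsewhere. So the two lattice laws differ by $O((N+t)^{-A})$ in total variation.
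\end{proof}

Let $\gamma_i$ be the $i/N$-quantile of the semicircle law on $[-2,2]$, and put $\gamma(t)=\sqrt{Nv_t}\,(\gamma_1,\dots,\gamma_N)$.

\begin{lem}\label{early}
Let $\tau\le\min(n,C_0N^{9/4})$ be an integer, and let $S'$ be the discrete bridge from $z^0$ to $x\in\cZ_\tau$. Then, with $C$ depending on $C_0$ and $p$,
$$\big[\|X-\gamma\|_\tau\big]_p\le CN,\qquad \big[\|S'-\gamma\|_\tau\big]_p\le\|x-\gamma(\tau)\|+CN .$$
\end{lem}

\begin{proof}
We use the following consequence of \cite[Theorem 2.2]{EYY}. Suppose a Hermitian Gaussian matrix has independent centred entries whose variances lie in $[c/N,C/N]$ and sum to one in each row. Then for any $\varepsilon,A>0$ its ordered eigenvalues are within $N^{-2/3+\varepsilon}$ of the $\gamma_i$, except with probability $O(N^{-A})$.

Apply this to $H(t)$, and to the GUE of variance $v_t$. Normalizing by the row sum $t+(N-1)v_t$ instead of $Nv_t$ makes a difference of $O(\sqrt{t/N})$. In view of (\ref{norm}), for $t\le\tau$ both spectra deviate from $\gamma(t)$ by
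$$O(\sqrt t\,N^{-1/6+\varepsilon})=O(N^{23/24+\varepsilon})$$
in every $L^q$. On a unit time interval $\gamma$ moves by $O(\sqrt N)$, and so does $H$ in operator norm, in every $L^q$. The maximum over $\tau$ times costs a factor $\tau^{1/q}$, and the first claim follows on taking $q$ large.

Let $S^*$ be the discrete bridge from $z^0$ to $z^0$ on $[0,2n]$. By (\ref{count}), $S^*(t)$ has the lattice law of Lemma \ref{one}(b). That lemma, the GUE estimate above, a union bound and $\|S^*\|_\tau\le\tau+N$ give $[\|S^*-\gamma\|_\tau]_p\le CN$. By Lemma \ref{mono} we can arrange that $\|S'-S^*\|_\tau\le\|x-S^*(\tau)\|$, which proves the second claim.
\end{proof}

\subsection{One block}

Fix $A>0$. In this subsection $t$ is an integer larger than a constant, and $N\le t^{4/9}$. Constants $k,K_0,K_1,K_2$ are chosen in this order, each large in terms of $A$ and its predecessors. Put
$$\ell=\log t,\qquad\Lambda=K_0\sqrt\ell,\qquad\sigma(t)=K_2\log t,$$
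and let $m(t)$ be the largest power of two not exceeding $t^{19/20}/N$. Thus $m(t)\ge\sqrt t$. The kernels $\sP,\sQ$ now refer to the step from $t$ to $t'=t-m(t)$.

A probability or total variation distance is \emph{negligible} if it is $O(t^{-A})$. We choose the constants so that individual estimates hold with $A+3$ in place of $A$. This covers all union bounds below.

Call $x$ \emph{$m$-sparse} if $x_{i+k}-x_i\ge k\ell\sqrt m$ for all $i$. Cutting such a configuration at its gaps of size at least $\ell\sqrt m$ divides the indices into \emph{groups}. Each group has at most $k$ points and diameter at most $k\ell\sqrt m$. Call $x\in\cZ_t$ \emph{good} if
$$\|x\|\le2\Lambda\sqrt{Nt},\qquad x_{i+k}-x_i\ge\ell^2\sqrt{m(t)}\quad\text{for all }i .$$
Every configuration within $O(\Lambda\sqrt{m(t)})$ of a good one is $2m(t)$-sparse.

If $x$ is weakly increasing and $x_{i+k}-x_i\ge kd$ for all $i$, then
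\begin{equation}\label{spread}
x_i^+=\max_{j\le i}\{x_j+(i-j)d\}\quad\text{satisfies}\quad\gap(x^+)\ge d,\quad\|x^+-x\|\le kd .
\end{equation}

\begin{lem}\label{disp}
There is $C_k$, depending only on $k$, such that each of the following holds outside a negligible event.

\noindent{\rm(i)} Let $\ell^3\le m\le t$, and let $a,c$ be $m$-sparse with $\|c-a\|\le\ell\sqrt m$. A discrete or Brownian bridge from $a$ to $c$ of duration $m$ stays within $C_k\Lambda\sqrt m$ of the linear interpolation of its ends.

\noindent{\rm(ii)} If $1\le m\le t$, $x$ is $m$-sparse and $y\sim\sD_m(x,\cdot)$, then $\|y-x\|\le C_k\Lambda\sqrt m$.

\noindent{\rm(iii)} If $m=m(t)$, $x$ is good and $y\sim\sP(x,\cdot)$, then $\|y-x\|\le C_k\Lambda\sqrt m$.
\end{lem}

\begin{proof}
Let $d$ be the least even integer exceeding $8\Lambda\sqrt m$. We may replace $a,c,x$ by $a^+,c^+,x^+$, using Lemma \ref{mono} in (i) and (iii), and Weyl's inequality in (ii). So we may assume that all gaps are at least $d$.

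(i) By Hoeffding's inequality for sampling without replacement, or its Gaussian analogue, independent free bridges stay within $\Lambda\sqrt m$ of their lines outside a negligible event. They then do not meet, so the conditioning has a negligible effect.

(ii) Run Dyson's Brownian motion until some particle has moved by $d/4$. Up to then, each drift is $O(\ell/d)$. Its integral is $O(\Lambda\sqrt m/K_0^2)\le d/8$, and the Gaussian maximal inequality applies.

(iii) Stop the backward chain in the same way. By (\ref{count}), in one step from $x$ to $y$ the odds of $y_i=x_i+1$ against $y_i=x_i-1$, given the other $y_j$, are
$$\frac{M-x_i}{M+x_i}\prod_{j\ne i}\frac{x_i+1-y_j}{x_i-1-y_j},\qquad\text{where }M\ge t/2.$$
So each drift is $O(\ell/d+\Lambda\sqrt{N/t})$. Its sum over $m$ steps is at most $d/8$, and Azuma's inequality applies.
\end{proof}

Extend $b_m$ by the Gamma function. For complex $|u|\le m/2$, Stirling's formula gives $b_m(u)=2g_m(u)e^{\chi_m(u)}$, where $\chi_m$ is analytic and
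\begin{equation}\label{stir}
|\chi_m(u)|\le C\Big(\frac1m+\frac{|u|^4}{m^3}\Big),\qquad|\chi_m'(u)|\le C\Big(\frac{|u|}{m^2}+\frac{|u|^3}{m^3}\Big).
\end{equation}
The next lemma, proved in Section 4, transfers such estimates to determinants. For an $m$-sparse configuration $a$, let $a_*^I$ be the leftmost point of the group $I$, and put
$$\cB=\{y\in W:\ \|y-a\|\le20C_k\Lambda\sqrt m,\ \gap(y)\ge t^{-K_1}\}.$$

\begin{lem}\label{det}
Fix $C_1$. There are $C$ and $C_2\ge C+7$ such that the following holds for $\ell^{C_2}\le m\le t$ and $m/2\le v\le2m$. Let $a$ be $m$-sparse, and let $x\in\cB$ have $\gap(x)\ge1$. For each group $I$, let $\omega_I(\xi,\eta)$ be analytic, real for real arguments, and bounded by $\ell^{C_1}/m$ on the polydisc $|\xi-a^I_*|,|\eta-a^I_*|\le\ell^2\sqrt m$.

Then there are functions $\rho_I$ on $\R^I$, bounded by $\ell^C/m$ and $\ell^Cm^{-3/2}$-Lipschitz, with the following property. If $y\in\cB$ and
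$$F_{ij}=\begin{cases}g_v(y_i-x_j)e^{\omega_I(x_j,y_i)}+O(t^{-K_2}),&i,j\text{ in the same group }I,\\ O(t^{-K_2}),&\text{otherwise},\end{cases}$$
then
$$\det F=(1+O(t^{-A}))\prod_Ie^{\rho_I(y_I)}\det_{i,j\in I}[g_v(y_i-x_j)].$$
If $\omega_I=0$, then $\rho_I=0$.
\end{lem}

We will use twice the following elementary fact. Suppose two laws give mass $1-O(t^{-A})$ to a set on which their densities are proportional up to a factor $1+O(t^{-A})$. Then their total variation distance is negligible.

The first application is the approximate intertwining. Both laws in it are continuous, which is why its error can be much smaller than the lattice spacing.

\begin{lem}\label{inter}
Let $x$ be good and $m=m(t)$. The laws $\sD_{\sigma(t)}\sQ(x,\cdot)$ and $\sP\sD_{\sigma(t')}(x,\cdot)$ can be coupled within $\ell^C/\sqrt m$ outside a negligible event.
\end{lem}

\begin{proof}
By the matrix description, the first law is $\sD_v(\lambda x,\cdot)$ with $v=\lambda m+\lambda^2\sigma(t)$. Write $\sigma=\sigma(t')$. By the Cauchy--Binet formula, the second has density proportional to $h_N(y)\det[F(x_j,y_i)]$, where
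$$F(\xi,\eta)=\sum_{u\in M_{t'}+2\Z}\phi(\xi,u)\,g_\sigma(\eta-u).$$
We check the hypotheses of Lemma \ref{det}, with $x$ in the role of $a$ and $\lambda x$ in the role of $x$. Note that $\|\lambda x-x\|\le\Lambda\sqrt m$.

The law $\phi(x_j,\cdot)$ has mean $\lambda x_j+O(1)$. By Hoeffding's inequality, $F(x_j,y_i)=O(e^{-c\ell^2})$ if $y\in\cB$ and $i,j$ lie in different groups.

Now fix a group, and let $\xi,u$ be complex and within $3\ell^2\sqrt m$ of its leftmost point. With $\tilde\chi_t=\log(b_{M_t}/2g_t)$ we have
$$\phi(\xi,u)=2g_{\lambda m}(u-\lambda\xi)\exp\{\chi_m(\xi-u)+\tilde\chi_{t'}(u)-\tilde\chi_t(\xi)\}.$$
In this region $|\xi|,|u|\le\ell^C\sqrt{Nt}$. So (\ref{stir}) and $M_t-t<N$ bound the derivatives of $\tilde\chi_t$ and $\tilde\chi_{t'}$ by $\ell^C(N/t)^{3/2}\le\ell^Cm^{-3/2}$. The exponent is therefore a real constant plus $O(\ell^C/m)$. To find the constant, sum over lattice points $u$ within $\ell\sqrt m$ of $\lambda x_j$. Both $\phi(x_j,\cdot)$ and $2g_{\lambda m}(\cdot-\lambda x_j)$ have mass $1+O(1/m)$ there, so the constant is also $O(\ell^C/m)$.

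Next, for $\xi=x_j$ and $\eta=y_i$ in this group,
\begin{equation}\label{trap}
F(\xi,\eta)=\frac12\int_{-\ell^2}^{\ell^2}\phi(\xi,\eta+r)\,g_\sigma(r)\,dr+O(t^{-K_2}).
\end{equation}
Indeed, terms with $|u-\eta|>\ell^2-2$ contribute $O(e^{-c\ell^3})$. For the others, express the difference between sum and integral by residues on a rectangle of half-height $\sigma$, whose vertical sides pass midway between lattice points. On its horizontal sides $|\phi|\le1$, $|g_\sigma|\le e^{\sigma/2}$, and the kernel $(e^{\mp i\pi(u-M_{t'})}-1)^{-1}$ is $O(e^{-\pi\sigma})$. On its vertical sides the integrand is $O(e^{-c\ell^3})$. This proves (\ref{trap}).

The main term of (\ref{trap}) is analytic in $(\xi,\eta)$. Since $v-\lambda m=O(\ell)$, on the polydisc of Lemma \ref{det} it equals
$$g_v(\eta-\lambda\xi)\int_{-\ell^2}^{\ell^2}\exp\Big\{-\frac{r(\eta-\lambda\xi)}{\lambda m}+O\Big(\frac{\ell^C}m\Big)\Big\}g_\sigma(r)\,dr .$$
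The term linear in $r$ integrates to zero, so the integral is $1+O(\ell^C/m)$. The hypotheses are verified.

Apply Lemma \ref{det} to $F$ and to the Gaussian matrix, and put $\rho=\sum_I\rho_I$. On $\cB$, the densities of $\sP\sD_\sigma(x,\cdot)$ and $e^\rho\sD_v(\lambda x,\cdot)$ are proportional up to $1+O(t^{-A})$. Both give mass $1-O(t^{-A})$ to $\cB$, by Lemma \ref{disp}(ii),(iii), Lemma \ref{gaps}(ii), and $|\rho|\le N\ell^C/m\le1$. So their total variation distance is negligible. By Lemma \ref{prox}(ii), $e^\rho\sD_v(\lambda x,\cdot)$ is $v\ell^Cm^{-3/2}$-close to $\sD_v(\lambda x,\cdot)$.
\end{proof}

\begin{lem}\label{fill}
Let $x$ be good, and let $x'\in\cZ_{t'}$ satisfy $\|x'-x\|\le C_k\Lambda\sqrt{m(t)}$. Outside a negligible event, the discrete and Brownian bridges from $x'$ to $x$ on $[t',t]$ can be coupled within $\ell^C$. If $\gap(x)\ge\ell^2\sqrt{m(t)}$, they can be coupled within $C\ell$.
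\end{lem}

\begin{proof}
Under the gap condition, both bridges are at negligible total variation distance from independent free bridges. By \cite[Theorem 1.4]{Ch}, a free walk bridge with duration $m$ and increment $w$ can be coupled with a free Brownian bridge so that the largest error $Z$ at integer times satisfies
$$\E e^{cZ}\le m^Ce^{Cw^2/m}.$$
Here $w^2/m=O(\ell)$, and Brownian oscillations on unit intervals are at most $\ell$ outside a negligible event. This proves the second claim.

For the first, bisect $[t',t]$ repeatedly, down to intervals of length $m_0$, the least power of two above $\ell^{C_2}$. Call the ends $a,c$ of an interval of length $m$ \emph{regular} if they are $m$-sparse and $\|c-a\|\le5C_k\Lambda\sqrt m$. Outside a negligible event, the discrete bridge has regular ends on all these intervals. This follows by induction from Lemma \ref{disp}(i): the increment bound passes to the two halves because $5/\sqrt2+\sqrt2<5$, and all positions remain within $O(\Lambda\sqrt{m(t)})$ of $x$.

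Consider regular ends $a,c$ with duration $2m$, where $m\ge m_0$. We claim that the discrete and Brownian midpoints can be coupled within $2k+3$ outside a negligible event. Take the groups of $a$ at scale $m$, and let $\mu_I$ be the Brownian midpoint law of the group $I$ alone. Its density is proportional to
$$\det_{i,j\in I}[g_m(y_i-a_j)]\ \det_{i,j\in I}[g_m(y_i-c_j)],$$
which is admissible with variance $m/2$ in dimension $|I|\le k$. By Lemma \ref{disp}(i), independent bridges of different groups meet with negligible probability. So the Brownian midpoint law is at negligible distance from $\bigotimes\mu_I$.

The discrete midpoint has weights $\det[b_m(y_i-a_j)]\det[b_m(y_i-c_j)]$. By (\ref{stir}) and $b_m(u)\le e^{-u^2/2m}$, Lemma \ref{det} applies to each determinant, with entries halved and $\omega_I=\chi_m(\eta-\xi)$. On $\cB$ these weights are thus proportional, up to $1+O(t^{-A})$, to those of $\bigotimes e^{\rho_I}\mu_I^{\Z}$, where $\rho_I$ is the sum of the two functions obtained. By Lemma \ref{prox} this product is $(2k+3)$-close to $\bigotimes\mu_I$. By Lemma \ref{disp}(i), both lattice laws give mass $1-O(t^{-A})$ to $\cB$. The claim follows.

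Now construct the two bridges level by level. On each interval, couple the discrete midpoint with the Brownian midpoint for the same ends. Couple the latter with the Brownian midpoint for the actual Brownian ends by Lemma \ref{mono}. The maximal error grows by at most $2k+3$ per level, and there are $O(\ell)$ levels. Inside the final intervals, Lemmas \ref{mono} and \ref{disp}(i) bound the additional error by $O(m_0+\ell)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}

By Lemma \ref{mono}, $S^z$ is $(\|z\|+N+1)$-close to $S$; we first shift by one if the parities differ. As $N\le\|z\|+1$, it suffices to couple $S$ and $X$ with error $C(N+\log u)$.

Take $A=2p+4$ and $T_0=C_0N^{9/4}$, with $C_0$ so large that the preceding subsection applies for $t\ge T_0/2$. If $n<T_0$, couple $S(n)$ with $X(n)$ by Lemma \ref{one}(a), and apply Lemma \ref{early} with $\tau=n$. We suppose from now on that $n\ge T_0$.

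Put $t_0=n$ and $t_{j+1}=t_j-m(t_j)$, and let $J$ be the first index with $t_J<T_0$. A subscript $j$ on $m,\ell,\Lambda,\sigma,\lambda,\sP,\sQ$ refers to time $t_j$. Let $\mathcal G_j$ be the event that
$$\|X(t_j)\|\le\Lambda_j\sqrt{Nt_j},\qquad X_{i+k}(t_j)-X_i(t_j)\ge2\ell_j^2\sqrt{m_j}\quad\text{for all }i .$$
We have $\sqrt{m_jN/t_j}\le t_j^{-1/40}$. So (\ref{norm}) and Lemma \ref{gaps}(i) give $\Pb(\mathcal G_j^c)=O(t_j^{-A})$, by the choice of $k$ and $K_0$.

\medskip\noindent{\it Step 1: the coupling at the times $t_j$.}
Sample $X(n)$. On $\mathcal G_0$, round it down to the lattice and apply (\ref{spread}) with $d=2$. This gives a good point $x^0\in\cZ_n$ within $2k+2$ of $X(n)$. Off $\mathcal G_0$, let $x^0$ be a fixed point of $\cZ_n$. Draw $Y^0$ from $\sD_{\sigma_0}(x^0,\cdot)$.

Given $(X(t_j),x^j,Y^j)$, take an independent GUE matrix $G_j$ and set
\begin{align*}
X(t_{j+1})&=\spec(\lambda_j\diag X(t_j)+\sqrt{\lambda_jm_j}\,G_j),\\
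\tilde Y^j&=\spec(\lambda_j\diag Y^j+\sqrt{\lambda_jm_j}\,G_j).
\end{align*}
Let $\pi$ be the coupling of Lemma \ref{inter} for the point $x^j$, or any coupling of the same two laws if $x^j$ is not good. Draw $Y^{j+1}$ from the conditional law under $\pi$ of the second coordinate, given that the first is $\tilde Y^j$. Then draw $x^{j+1}$ from the conditional law of $x$ given $y=Y^{j+1}$ under $\sP_j(x^j,dx)\sD_{\sigma_{j+1}}(x,dy)$.

Suppose that, given $X(n),x^0,\dots,x^j$, the law of $Y^j$ is $\sD_{\sigma_j}(x^j,\cdot)$. Under the same conditioning, $\tilde Y^j$ has law $\sD_{\sigma_j}\sQ_j(x^j,\cdot)$, so $(\tilde Y^j,Y^{j+1})$ has law $\pi$. Hence $(x^{j+1},Y^{j+1})$ has law $\sP_j(x^j,dx)\sD_{\sigma_{j+1}}(x,dy)$. The supposition thus holds for all $j$ by induction, and given $X(n)$ the sequence $(x^j)$ is exactly the backward chain of the walkers. The sequence $(X(t_j))$ has the correct law by (\ref{kern}). By Weyl's inequality,
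\begin{equation}\label{rec}
\|X(t_{j+1})-Y^{j+1}\|\le\lambda_j\|X(t_j)-Y^j\|+\|\tilde Y^j-Y^{j+1}\| .
\end{equation}

\medskip\noindent{\it Step 2: the paths.}
Given all these variables, treat the blocks $[t_{j+1},t_j]$ independently. Sample the discrete and Brownian bridges from $x^{j+1}$ to $x^j$, coupled by Lemma \ref{fill} when it applies and independently otherwise. Couple the latter, by Lemma \ref{mono}, with the Brownian bridge from $X(t_{j+1})$ to $X(t_j)$. On $[0,t_J]$ complete the two systems independently. We obtain $X$ and a process $S'$ which, given $X(n)$, is the discrete bridge from $z^0$ to $x^0$.

\medskip\noindent{\it Step 3: the error outside exceptional events.}
For $0\le j<J$ let $\mathcal E_j$ be the event that $\mathcal G_j$ or $\mathcal G_{j+1}$ fails, or that $x^j$ is good and either the bounds of Lemma \ref{fill} or one of the bounds
\begin{gather*}
\|Y^j-x^j\|\le C\ell_j,\qquad\|Y^{j+1}-x^{j+1}\|\le C\ell_j,\\
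\|x^{j+1}-x^j\|\le C_k\Lambda_j\sqrt{m_j},\qquad\|\tilde Y^j-Y^{j+1}\|\le\ell_j^C/\sqrt{m_j}
\end{gather*}
fails. By Lemmas \ref{disp}, \ref{inter} and \ref{fill}, $\Pb(\mathcal E_j)=O(t_j^{-A})$.

Suppose that $j\ge1$, that $x^0,\dots,x^{j-1}$ are good, and that none of $\mathcal E_0,\dots,\mathcal E_{j-1}$ occurs. An interval $[s,2s]$ contains $O(Ns^{1/20})$ of the $t_i$. So (\ref{rec}) gives
\begin{equation}\label{err}
\|X(t_j)-x^j\|\le C\frac{t_j}n\log n+\sum_{i<j}\frac{\ell_i^C}{\sqrt{m_i}}+C\ell_j\le C\ell_j+\ell_j^CN^{3/2}t_j^{-17/40}.
\end{equation}
Since $N^2\le t_j^{8/9}$ and $8/9<9/10$, the right side is at most $\sqrt{m_j}$. Hence $x^j$ is good too, and the argument continues by induction. The right side of (\ref{err}) is also at most $C(N+\ell_j)$. Consequently, if none of $\mathcal E_0,\dots,\mathcal E_j$ occurs, then on $[t_{j+1},t_j]$
\begin{equation}\label{block}
\|S'(t)-X(t)\|\le C(N+\ell_j)+\ell_j^C\,I_j,
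\end{equation}
where $I_j$ is the indicator of the event $\gap(X(t_j))\le2\ell_j^2\sqrt{m_j}$.

We show that $[\max_j\ell_j^CI_j]_p\le CN$. Consider the $j$ with $t_j\in[s,2s)$, and write $m=m(s)$ and $\ell=\log s$. There are $O(s^{1/80})$ of them with $n-t_j\le ms^{1/80}$. Each has $\E I_j\le CN\ell^2s^{-1/40}$, by Lemma \ref{gaps}(i) with $k=1$. For the others, the law of $X(t_j)$ given $X(n)$ is a Dyson kernel of variance
$$t_j(n-t_j)/n\ge\tfrac12\min(t_j,n-t_j).$$
Lemma \ref{gaps}(ii) with $R=2N+\ell$ gives
$$\E I_j\le(N\ell)^C\big\{(m/s)^{3/2}+(m/(n-t_j))^{3/2}\big\}.$$
The times $t_j$ are at least $cm$ apart. Summing over them, we get $\sum_j\E I_j\le(N\ell)^Cs^{-1/160}$. For a large constant $C'$, the dyadic scales $s>N^{C'}$ therefore contribute $O(1)$ to the $p$-th moment. The remaining scales contribute $O((1+\log N)^C)=O(N)$ to the maximum.

If no $\mathcal E_j$ occurs, then $\|x^J-X(t_J)\|\le CN$ by (\ref{err}). Lemma \ref{early}, applied to $S'$ conditionally on the variables of Step 1, bounds the error on $[0,t_J]$ on this event by $CN$ in $L^p$.

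\medskip\noindent{\it Step 4: conclusion.}
If $\mathcal E_j$ is the first exceptional event to occur, we use (\ref{block}) after time $t_j$. On $[0,t_j]$ we bound the error by $t_j+N+\|X\|_{t_j}$, whose $L^{2p}$ norm is $O(t_j)$. By the Cauchy--Schwarz inequality, these events contribute at most $C\sum_jt_j^{p-A/2}\le C$ to the $p$-th moment. Blocks meeting $[0,u]$ have $\ell_j\le\log 2u$. Hence
$$\big[\|S'-X\|_u\big]_p\le C(N+\log u),\qquad2\le u\le n .$$

Finally, sample $S(n)$ given $X(n)$ by Lemma \ref{one}(a), conditionally independently of everything else. Then $[\|S(n)-x^0\|]_p\le CN$, because this distance is always $O(n)$ and exceeds $CN$ with probability $O(n^{-A})$. By Lemma \ref{mono}, we can complete $S$ so that $\|S-S'\|_n\le\|S(n)-x^0\|$. This proves the assertion.\qed

\subsection{Proof of the lower bounds and of Corollary \ref{inf}}

{\it Proof of Theorem \ref{main}(ii).}
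The error at time zero is $\|z\|$. For the logarithm we use the classical argument on large increments (cf.\ \cite{Ba}). As $\cN$ increases in $x_N$, (\ref{sde}) shows that the increments of $X_N^x$ are at least those of $B_N$, for any starting point $x$. Put $s=\frac18\log n$. On an interval of length $s$, $B_N$ increases by at least $2s$ with probability at least $cn^{-1/2}$. So this happens on one of $\lfloor n/s\rfloor$ disjoint intervals with probability at least $c$. The top walker moves by at most $s$ there, and the error is then at least $s/2$.\qed

\medskip\noindent{\it Proof of Theorem \ref{lower}.}
The bound $c\log n$ was just proved. It remains to show that, for a small absolute constant $\theta$ and $N\ge1/\theta$, the event $\{\|S-X^x\|_n\le\theta N\}$ has probability at most $1/2$.

By the Harish-Chandra--Itzykson--Zuber formula \cite{AGZ}, for $\xi\in W$,
$$\cN(s,\xi)=c(N,s)\,h_N(\xi)\int_W\!\int_{U(N)}h_N(y)\,e^{-|\diag\xi-U\diag(y)U^*|^2/2s}\,dU\,dy,$$
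where $|\cdot|$ is the Frobenius norm. Under this weight, $y$ is distributed as the endpoint of the motion started from $\xi$ and conditioned up to time $s$. Compare with a starting point tending to $0$, by Lemma \ref{mono}. This gives $\E\|y\|\le\|\xi\|+C\sqrt{Ns}$. Differentiating the formula, we obtain for $s\ge N/2$ and $\|\xi\|\le2N$
$$\partial_N\log\cN(s,\xi)\ge\sum_{j<N}\frac1{\xi_N-\xi_j}-\frac{\E\|y\|+\|\xi\|}s\ge\sum_{j<N}\frac1{\xi_N-\xi_j}-C .$$

On the event in question, for $t\le\theta N$, we have $\|X^x\|\le2N$ and $X^x_N-X^x_j\le2(N-j)+4\theta N$. The drift of $X^x_N$ is then at least $\frac12\log\frac1{3\theta}-C$, which exceeds $4$ for small $\theta$. On the other hand, $X^x_N(\theta N)-X^x_N(0)\le3\theta N$. So the event implies $B_N(\theta N)<0$, which has probability $1/2$.\qed

\medskip\noindent{\it Proof of Corollary \ref{inf}.}
Fix $N$ and $z$, and let $n\to\infty$ through even integers. By \cite[Lemma 3.1(ii) and the proof of Corollary 2.3]{KT}, $S^z$ and $X$ converge in law on compact time intervals to $S^{z,\infty}$ and $Y$. The couplings of Theorem \ref{main}(i) are therefore tight. Any limit point has the required property, by Fatou's lemma.\qed

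\section{Proof of Lemmas \ref{mono}, \ref{prox}, \ref{gaps} and \ref{det}}

The first two proofs use the usual coupling of heat-bath dynamics. For two laws, update the same random site, using the same quantile of the two conditional laws. Suppose that whenever $x\le x'+r$ at all other sites, the new $x_i$ is stochastically at most the new $x_i'+r$. Then the inequality $x\le x'+r$ is preserved, and the same can be required with the two laws exchanged. The dynamics below are irreducible and aperiodic. So preserved inequalities that hold initially also hold for a coupling of the two equilibrium laws.

\medskip\noindent{\it Proof of Lemma \ref{mono}.}
We may take $r$ even. Given the rest of a discrete family, one position has at most two allowed values. The largest and the smallest are increasing functions of the rest, and commute with shifts. So both inequalities $S\le S'+r$ and $S'\le S+r$ are preserved. They hold for the two maximal families, since the pointwise maximum of two nonintersecting families is nonintersecting. Free ends are updated in the same way. The Brownian case follows from the invariance principle, as the conditioning has positive probability.\qed

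\medskip\noindent{\it Proof of Lemma \ref{prox}.}
With $\mathbf1=(1,\dots,1)$, an admissible function satisfies
\begin{equation}\label{mtp}
f(x\vee y)f(x\wedge y)\ge f(x)f(y),\qquad f(x+r\mathbf1)=c(r)\,e^{-r\sum_ix_i/v}f(x).
\end{equation}
The identity is checked factor by factor. The inequality is preserved by products, integration of variables and limits \cite{KR}, and it holds for the indicator of $W$, for $(x_j-x_i)_+$ and for $g_w(x_i-x_j)$. It therefore holds for the Karlin--McGregor determinant, which is the limit of the densities obtained by imposing the ordering on finer and finer time grids.

(ii) Let $r\ge\kappa v$, and suppose that $x\le x'+r$ off the site $i$. By (\ref{mtp}), the conditional density of $x_i'+r$ under $\mu_f$ is proportional to $f(u,x'+r\mathbf 1)e^{ru/v}$, where $u$ occupies the $i$-th place. Its ratio to $f(u,x)e^{\rho(u,x)}$ increases in $u$. This gives the required stochastic order, and the same argument works with the laws exchanged. Start both dynamics at the same point. On the lattice, take $r$ to be the least even integer not below $\kappa v$.

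(i) We discretize one coordinate at a time; the resulting bound resembles the proximity theorems of discrete convex analysis \cite{Mu}. Let $\mu_i$ be proportional to $f$ on $E^i\times\R^{N-i}$. It suffices to show that $\mu_{i-1}$ and $\mu_i$ are $2$-close.

Let $\varphi(u)$ be the mass of $f$ on $E^{i-1}\times\{u\}\times\R^{N-i}$, and let $\nu_u$ be the normalized law on this set. By (\ref{mtp}) and the heat-bath coupling, $\nu_u$ increases stochastically with $u$, and $\nu_u,\nu_{u'}$ are $2$-close if $|u-u'|\le2$. Also by (\ref{mtp}),
$$\frac{\varphi(u+2)}{\varphi(u)}=c(2)\int e^{-2\sum_jx_j/v}\,\nu_u(dx),$$
which decreases in $u$. For $e\in E$ put $\bar\varphi(e)=\int_e^{e+2}\varphi$. It follows that
$$\frac{\varphi(e+4)}{\varphi(e+2)}\le\frac{\bar\varphi(e+2)}{\bar\varphi(e)}\le\frac{\varphi(e+2)}{\varphi(e)} .$$
Let $U$ and $U'$ be the $i$-th coordinates under $\mu_{i-1}$ and $\mu_i$, and let $\bar U$ be $U$ rounded down to $E$. The last display shows that $U'$ lies stochastically between $\bar U$ and $\bar U+2$. The quantile coupling thus has $|U-U'|\le2$, and we then couple $\nu_U$ with $\nu_{U'}$.\qed

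\medskip\noindent{\it Proof of Lemma \ref{gaps}.}
(i) Let $d_j=X_{j+1}(t)-X_j(t)$. We first show that $\E d_j\ge c\sqrt{t/N}$, by an interlacing argument of the kind used in \cite{NTV}. Let $u$ be a unit eigenvector of $H(t)$ for its $j$-th eigenvalue. Let $u'$ be a unit eigenvector, for the $j$-th eigenvalue, of the minor obtained by deleting the first row and column. Let $w$ be the deleted column without its diagonal entry. The eigenvector equation and interlacing give
$$|u_1|\,|\langle u',w\rangle|\le d_j .$$
The law of $H(t)$ is invariant under real orthogonal conjugation, and the real or imaginary part of $u$ has norm at least $2^{-1/2}$. So $|u_1|\ge c/\sqrt N$ with probability at least $0.9$. The real part of $w$ has independent Gaussian entries of variance $t/2$, and is independent of $u'$ and of the imaginary part. So $|\langle u',w\rangle|\ge c\sqrt t$ with probability at least $0.9$. This proves the bound on $\E d_j$.

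Put $\Pi=d_i\cdots d_{i+k-1}$. By Pr\'ekopa's theorem $\cN(n-t,\cdot)$ is log-concave. So by (\ref{dens}) the law of $X(t)$ is $\Pi\,\nu/\E_\nu\Pi$ for a log-concave probability measure $\nu$. A nonnegative log-concave variable $d$ satisfies $\Pb(d\le\varepsilon\E d)\le C\varepsilon$ and $[d]_q\le C(q)\E d$ (see \cite[Chapter 2]{BGVV}). With H\"older's inequality these give
$$\E_\nu\Pi\ge c(k)\prod_{j=i}^{i+k-1}\E_\nu d_j,\qquad\E d_j=\frac{\E_\nu(d_j\Pi)}{\E_\nu\Pi}\le C(k)\,\E_\nu d_j .$$
Hence $\E_\nu\Pi\ge c(k)(t/N)^{k/2}$. The probability in question is at most $s^k/\E_\nu\Pi$.

(ii) Let $v=1$, and write $\diag x+G=U\diag(y)U^*$. The density of $(y,U)$ is proportional to $h_N(y)^2e^{-|G|^2/2}$, and $\Pb(|G|>R)\le e^{-R^2/8}$. Put $r_0=1/(NR)$; we may assume that $s\le r_0$. Consider the event $\{y_{i+1}-y_i\le s,\ |G|\le R\}$. Adding $r\in[r_0,2r_0]$ to $y_{i+1},\dots,y_N$ changes $G$ by at most $2/R$ in norm. On this event it therefore multiplies the density by at least $c(r_0/s)^2$. The images of the event for $r=r_0+js$, $0\le j\le r_0/s$, are disjoint. So the event has probability at most $C(s/r_0)^3$. Sum over $i$.\qed

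\medskip\noindent{\it Proof of Lemma \ref{det}.}
Fix a group $I$ of size $q\le k$. Translate by $a_*^I$ and divide by $\sqrt v$. Then $x_I,y_I$ become ordered vectors $\bar x,\bar y$ with entries $O(\ell)$. In these coordinates put $\varepsilon=\ell^{C_1}/m$ and
$$\Phi_0(\xi,\eta)=\frac{\det[e^{\xi_j\eta_i}]}{h_q(\xi)h_q(\eta)},\qquad
\Phi_1(\xi,\eta)=\frac{\det[e^{\xi_j\eta_i+\omega_I(\xi_j,\eta_i)}]-\det[e^{\xi_j\eta_i}]}{h_q(\xi)h_q(\eta)} .$$
The numerators are antisymmetric in $\xi$ and in $\eta$, so both functions are analytic. By the rearrangement inequality, at complex points within $1/\ell$ of $(\bar x,\bar y)$ the numerators are $O(e^{\bar x\cdot\bar y})$ and $O(\varepsilon e^{\bar x\cdot\bar y})$, respectively.

Take $(\xi,\eta)$ within $1/2\ell$ of $(\bar x,\bar y)$, and restrict to the complex line $\zeta\mapsto(\xi+\zeta\mathbf e,\eta+\zeta\mathbf e)$, where $\mathbf e=(1,\dots,q)$. The denominator becomes a polynomial of degree $q(q-1)$ with leading coefficient at least one. Choose a circle $|\zeta|=r\le1/2q\ell$ at distance at least $c/\ell$ from its roots. On this circle its modulus is at least $c\ell^{-q^2}$. The maximum principle gives
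$$|\Phi_0(\xi,\eta)|\le C\ell^{q^2}e^{\bar x\cdot\bar y},\qquad|\Phi_1(\xi,\eta)|\le C\varepsilon\ell^{q^2}e^{\bar x\cdot\bar y}.$$
In the other direction, restrict the Harish-Chandra--Itzykson--Zuber integral to unitary matrices within $1/\ell$ of the identity. This yields
\begin{equation}\label{hc}
\Phi_0(\bar x,\bar y)=c(q)\int_{U(q)}\exp\Big\{\sum_{i,j}\bar x_j\bar y_i|U_{ij}|^2\Big\}dU\ge c\ell^{-q^2}e^{\bar x\cdot\bar y}.
\end{equation}
By Cauchy's estimate, $\Phi_1/\Phi_0$ and its gradient in $\bar y$ are thus $O(\ell^C/m)$.

These bounds hold on the convex set of all ordered $y_I$ with $\|y_I-a_I\|\le20C_k\Lambda\sqrt m$. On this set define $\rho_I=\log(1+\Phi_1/\Phi_0)$, and extend it to $\R^I$ keeping the same bound and Lipschitz constant. In the original coordinates it has the asserted properties, and
$$\det_{i,j\in I}\big[g_v(y_i-x_j)e^{\omega_I(x_j,y_i)}\big]=e^{\rho_I(y_I)}\det_{i,j\in I}[g_v(y_i-x_j)].$$

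Let $F^0$ be the block-diagonal matrix formed by these main terms. Its entries are bounded. For $y\in\cB$, (\ref{hc}) shows that the determinant of each block is at least
$$c\,v^{-q/2}\ell^{-q^2}e^{-|\bar x-\bar y|^2/2}\,h_q(\bar x)h_q(\bar y)\ge t^{-C_3},$$
where $C_3$ depends on $k,K_0,K_1$ but not on $K_2$. Hence the entries of $(F^0)^{-1}(F-F^0)$ are $O(t^{C_3-K_2})$. Since $N\le t$, we obtain $\det F/\det F^0=1+O(t^{2+C_3-K_2})$. Taking $K_2$ large completes the proof.\qed

\end{document}
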